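\documentclass[10pt,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\g}{\mathfrak{g}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
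\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}

\title{Big monodromy of Hecke eigensheaves on every curve of large genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The geometric Langlands correspondence attaches a Hecke eigensheaf to each irreducible rank $n$ local system $\sigma$ on a complex projective curve. Away from the wobbly divisor, this sheaf is a local system of very large rank $N$. We determine its monodromy group, up to scalars and finite index, once the genus is large in terms of $n$. For every such curve, in every degree, and for every $\sigma$ without a self-twist, the group is $\SL_N$, unless $\sigma$ is self-dual up to twist, when it is $\SO_N$ or $\Sp_N$. Neither the curve nor $\sigma$ is assumed to be generic, and $\sigma$ may have finite monodromy. The proof studies vanishing cycles along a Hecke line contained in the wobbly divisor.
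\end{abstract}

\maketitle

\section{Introduction}\label{intro}

This article uses the geometry of nilpotent Higgs fields to compute the monodromy of the automorphic local systems of the geometric Langlands correspondence for $\GL_n$. We first recall what is known about these local systems, and then state our results and outline the proof.

\subsection{Hecke eigensheaves and very stable bundles}

Let $C$ be a smooth complex projective curve of genus $g\geq2$ with canonical bundle $K$. Fix $n\geq 2$ and $d\in\Z$, and let $X$ be the moduli space of stable bundles of rank $n$ and degree $d$. A bundle is \emph{very stable} if its only nilpotent Higgs field is zero, and \emph{wobbly} otherwise. The wobbly bundles form a divisor, as was shown by Pal and Pauly in rank two \cite{PP}; see \cite{FK} for a proof in general.

To an irreducible local system $\sigma$ of rank $n$ on $C$ one associates a Hecke eigensheaf $\Aut_\sigma$. It was constructed by Drinfeld for $n=2$ \cite{Dr} and, following a proposal of Laumon, by Frenkel, Gaitsgory and Vilonen for all $n$ \cite{FGV,Gai}. Its characteristic cycle is the global nilpotent cone. This is due to Beilinson and Drinfeld for opers \cite{BD} and to Gaitsgory and Raskin in general \cite{GR1}. Consequently, $\Aut_\sigma$ restricts on the very stable locus of $X$ to an irreducible local system $\LL_\sigma$ of rank
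\begin{equation}\label{rank}
N=\prod_{i=2}^n i^{(2i-1)(g-1)}.
\end{equation}

The natural next problem is to find the Zariski closure $\Gamma_\sigma\subset\GL_N$ of the monodromy of $\LL_\sigma$. For an oper, this amounts to finding the differential Galois group of the quantum Hitchin system. Over a finite field the trace functions of eigensheaves are cusp forms, a point of view that Sawin has applied to the sup-norm problem \cite{Saw}. There the analogous group governs the distribution of their values, by Deligne's equidistribution theorem \cite{Del}. The most explicit descriptions of these local systems that we know of are those of Donagi and Pantev for five points on the line \cite{DP} and of Donagi, Pantev and Simpson in genus two \cite{DPS}, both in rank two.

\subsection{The monodromy group}

We say that $\sigma$ \emph{has a self-twist} if $\sigma\simeq\sigma\otimes\chi$ for a non-trivial rank one local system $\chi$. We say it is \emph{self-dual up to twist} if $\sigma^*\simeq\sigma\otimes\chi$ for some $\chi$. Let $G_\sigma$ be the derived group of the identity component of $\Gamma_\sigma$.

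\begin{theorem}\label{main}
For each $n\geq2$ there is an integer $g_0(n)$ with the following property. Let $C$ be any curve of genus $g\geq g_0(n)$, let $d$ be any integer, and let $\sigma$ be any irreducible rank $n$ local system on $C$ without a self-twist.
\begin{enumerate}
\item If $\sigma$ is not self-dual up to twist, then $G_\sigma=\SL_N$.
\item If $\sigma$ is self-dual up to twist, then $G_\sigma$ is $\SO_N$ or $\Sp_N$.
\end{enumerate}
\end{theorem}

The hypothesis on $\sigma$ is necessary. A self-twist has finite order and induces a self-twist of $\LL_\sigma$, so it makes $G_\sigma$ reducible. The hypothesis holds for every $\SL_n$-oper: the oper filtration is the Harder--Narasimhan filtration, so a self-twist would have trivial underlying line bundle. It also holds for many $\sigma$ with finite monodromy, such as those whose image is a perfect group. The restriction on the genus comes from our method. We do not treat small genus or positive characteristic, and we have not tried to optimise $g_0(n)$.

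\subsection{Wobbly divisors and Hecke lines}

An irreducible representation is \emph{primitive} if it has no non-trivial direct sum decomposition whose summands are permuted by the group. Most of the work goes into the following statement.

\begin{theorem}\label{primitive}
Under the hypotheses of Theorem \ref{main}, the monodromy representation of $\LL_\sigma$ is primitive.
\end{theorem}

Monodromy groups can shrink under specialisation, so this cannot be deduced from the case of generic $C$ or generic $\sigma$. A failure of primitivity would give a finite cover $Y\to X$ branched along wobbly divisors. We lack a useful description of most of these divisors, and the point of the proof is that only two of them need to be understood.

In Section \ref{cone} we single out two wobbly divisors and find a Hecke line on them along which the nilpotent Higgs field is isolated, up to scale, among all nilpotent Higgs fields. In Section \ref{local} we show that the vanishing cycles of an isolated Higgs field are fixed by the monodromy around all other branches of the wobbly divisor. We also show that our two divisors have singularities deforming to $E_6$, which prevents $Y$ from branching along them. It follows in Section \ref{global} that the Hecke line lifts to the \'etale locus of $Y$, and this forces $Y$ to be unramified. Theorem \ref{main} then follows because the local monodromy has a fixed space of codimension much less than $\sqrt N$. This last step is an elementary instance of the principle behind \cite[Thm.~7.1]{GS}.

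\section{Hecke eigensheaves and the wobbly divisor}\label{background}

This section collects the facts we use about eigensheaves, and gives a criterion for a cover of $X$ to be unramified. We assume $g\geq3$, and often omit tensor product signs for line bundles.

\subsection{The characteristic cycle}

Let $\Bun_r$ be the stack of rank $r$ bundles, which has dimension $r^2(g-1)$. For $r\geq2$, its non-stable locus has codimension at least $g-1$. Let $\N\subset T^*\Bun_n$ be the zero fibre of the Hitchin map in degree $d$. Laumon proved that $\N$ is Lagrangian \cite{Lau}, so it has pure dimension $n^2(g-1)$. We use the same letter for the corresponding subvariety of $T^*X$. Except when discussing multiplicities, we give $\N$ its reduced structure. Let $\W\subset X$ be the wobbly divisor. Its components are the prime divisors whose conormal varieties lie in $\N$.

The map $\det:X\to\Pic^d(C)$ is a fibre bundle. Its fibres are simply connected, because the stack of bundles with fixed determinant is simply connected \cite{AB} and its non-stable locus has codimension at least two. Hence $\pi_1(X)=H_1(C;\Z)$, and we identify rank one local systems on $C$ with those on $X$.

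\begin{theorem}[{\cite{FGV,Gai}, \cite[Thm.~6.1.3]{GR1}, \cite{GR5}}]\label{glc}
Let $\sigma$ be an irreducible local system of rank $n$.
\begin{enumerate}
\item In each degree, $\Aut_\sigma$ is an irreducible perverse sheaf. The first Hecke functor sends it, up to shift, to the external product of $\sigma$ with $\Aut_\sigma$ in the adjacent degree.
\item The Verdier dual of $\Aut_\sigma$ is $\Aut_{\sigma^*}$, and $\Aut_{\sigma\otimes\chi}\simeq\Aut_\sigma\otimes\det^*\chi$.
\item The characteristic cycle of $\Aut_\sigma$ is the cycle of the scheme-theoretic zero fibre of the Hitchin map.
\end{enumerate}
\end{theorem}

Part (2) is a consequence of the uniqueness of eigensheaves. The zero section has multiplicity \eqref{rank} in $\N$ \cite[Cor.~1.4]{HH}. So in degree $d$, $\Aut_\sigma$ is the intermediate extension of an irreducible local system $\LL_\sigma$ of rank $N$ on $X\setminus\W$. In particular $\LL_\sigma$ determines $\Aut_\sigma$ in that degree, and applying the Hecke functor recovers $\sigma$. Therefore
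\begin{equation}\label{twists}
\LL_\sigma\simeq\LL_\sigma\otimes\chi\iff\sigma\simeq\sigma\otimes\chi,
\qquad
\LL_\sigma^*\simeq\LL_\sigma\otimes\chi\iff\sigma^*\simeq\sigma\otimes\chi.
\end{equation}

\subsection{Hecke lines and branched covers}

Fix a point $x\in C$ which is not a Weierstrass point. Given a bundle $E^+$ of degree $d+1$ and a pencil of hyperplanes $H_t\subset E^+_x$, put
$$E_t=\ker(E^+\to E^+_x/H_t),\qquad t\in\P^1.$$
If all $E_t$ are stable, we call the resulting map $\ell:\P^1\to X$ a \emph{Hecke line}. These curves go back to Narasimhan and Ramanan \cite{NR}. They are non-constant and lie in fibres of $\det$.

\begin{lemma}\label{meets}
Every Hecke line meets every irreducible component of $\W$.
\end{lemma}

\begin{proof}
The connected group $\Pic^0(C)$ preserves each component of $\W$ and permutes the fibres of $\det$ transitively. So each component cuts out a non-zero effective divisor on each fibre. The moduli space of semi-stable bundles with fixed determinant is locally factorial with Picard group $\Z$ \cite{DN}, so the closure of this divisor is ample.
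\end{proof}

The next lemma is a Lefschetz property of the kind studied in \cite{Kol}.

\begin{lemma}\label{lefschetz}
Let $Y\to X$ be a finite surjective map from a normal irreducible variety, \'etale over $X\setminus\W$. If some Hecke line lifts to the \'etale locus of $Y\to X$, then $Y\to X$ is \'etale.
\end{lemma}

\begin{proof}
Let $\mathcal C$ be the variety of Hecke lines with a marked point. To give such a line through $E$ is to choose $E^+\supset E$ and then a pencil containing a given hyperplane. Thus $\mathcal C$ is open in a $\P^{n-2}$-bundle over a $\P^{n-1}$-bundle over $X$, and $\mathcal C\times_XY$ is irreducible.

Consider the points of $\mathcal C\times_XY$ for which the line lifts, through the chosen point of $Y$, to the \'etale locus. They form a constructible set. It is open in the classical topology and non-empty, so it is dense. Since $\mathcal C\times_XY$ is finite over $\mathcal C$, a general Hecke line lifts to the \'etale locus through every sheet, and therefore misses the branch locus. By purity the branch locus is a union of components of $\W$, so it is empty by Lemma \ref{meets}.
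\end{proof}

\section{Two components of the nilpotent cone}\label{cone}

Call a non-zero point $(E,\phi)\in\N$ \emph{isolated} if $\C^*\phi$ is open in the set of nilpotent Higgs fields on $E$. The aim of this section is to construct a Hecke line that lifts to a curve of isolated points. The local system $\sigma$ plays no role here.

\subsection{Generically regular Higgs fields}

Suppose $\phi:E\to EK$ is nilpotent and $\phi^{n-1}\neq0$. Put
$$E_i=\ker\phi^i,\qquad L_i=E_i/E_{i-1},\qquad Q_i=E/E_i.$$
The $L_i$ are line bundles, and $\phi$ induces non-zero maps $\phi_i:L_{i+1}\to L_iK$ for $1\leq i\leq n-1$. Let $Z_i$ be the divisor of $\phi_i$, and let $\xi_i\in H^1(Q_i^*L_i)$ be the class of the extension $0\to L_i\to Q_{i-1}\to Q_i\to0$. The \emph{type} of $(E,\phi)$ is $\nu=(d_1,\dots,d_n)$, where $d_i=\deg L_i$. Set $m_i=\deg Z_i$ and $k_i=\chi(L_i^{-1}Q_i)$, with $k_n=0$. Riemann--Roch gives
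\begin{equation}\label{degrees}
d_{i+1}-d_i=\frac{g-1+k_i-k_{i+1}}{n-i},\qquad m_i=2g-2-(d_{i+1}-d_i).
\end{equation}

\begin{defn}
Let $\Lambda_\nu$ be the stack of such Higgs bundles of type $\nu$, together with their flags, which satisfy
\begin{equation}\label{nonspecial}
h^1(\O(Z_i))=0\ \text{ for }i\leq n-2,\qquad h^0(\O(Z_{n-1}))=1.
\end{equation}
For $0\leq i\leq n-2$, let $\Lambda^i$ be the analogous stack parametrising the quotients $(Q_i,\phi)$, so that $\Lambda^0=\Lambda_\nu$.
\end{defn}

The following description is a special case of Laumon's \cite{Lau}. From now on, $\Pic$ denotes the Picard stack.

\begin{lemma}\label{tower}
Suppose $m_i\geq g$ for $i\leq n-2$ and $0\leq m_{n-1}\leq g$.
\begin{enumerate}
\item For $1\leq i\leq n-2$, the stack $\Lambda^{i-1}$ is open in a vector bundle stack over an open substack of $\Lambda^i\times\Pic^{d_i}$. On each fibre, $\xi_i$ is a linear function whose image has codimension at most $h^0(L_i^{-1}Q_i)$.
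\item Each $\Lambda^i$ is smooth and irreducible of dimension $(n-i)^2(g-1)$.
\item The map $\Lambda_\nu\to\Pic^{d_n}\times\prod_i\Sym^{m_i}C$ recording $L_n$ and the $Z_i$ is smooth. Its non-empty fibres are connected and simply connected.
\end{enumerate}
\end{lemma}

\begin{proof}
A point of $\Lambda^{n-2}$ consists of $L_n$, $Z_{n-1}$ and an arbitrary class $\xi_{n-1}$. So $\Lambda^{n-2}$ is a vector bundle stack over an open part of $\Pic^{d_n}\times\Sym^{m_{n-1}}C$, and has dimension $4(g-1)$.

For $i\leq n-2$, extensions of $(Q_i,\phi)$ by $(L_i,0)$ are classified by the first hypercohomology $\mathbb H^1$ of the complex $Q_i^*L_i\to Q_i^*L_iK$ given by composition with $\phi$. By Serre duality, $\mathbb H^2$ is dual to the kernel of $\phi$ on $H^0(L_i^{-1}Q_i)$. This kernel is $H^0(L_i^{-1}L_{i+1})=H^1(\O(Z_i))^*=0$. The extensions therefore form a vector bundle stack of rank $2(n-i)(g-1)$. The image of $\mathbb H^1\to H^1(Q_i^*L_i)$ has codimension at most $h^1(Q_i^*L_iK)=h^0(L_i^{-1}Q_i)$.

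The cokernel sheaf of the complex surjects onto $L_{i+1}^{-1}L_iK$ with torsion kernel. Hence the linear map $\mathbb H^1\to H^0(L_{i+1}^{-1}L_iK)$ recording $\phi_i$ is surjective. This proves (1) and (2). It also shows that the map in (3) is, over its open image, a tower of torsors under vector bundle stacks.
\end{proof}

\begin{lemma}\label{neighbours}
Let $(E,\phi)\in\Lambda_\nu$ have divisors $Z_i$.
\begin{enumerate}
\item If $\sum Z_i$ is reduced, then $\N$ coincides with $\Lambda_\nu$ near $(E,\phi)$. In particular it is smooth there.
\item Suppose $Z_i=Z_i^0+(\delta_{i,1}+\delta_{i,n-1})x$, where the $Z_i^0$ are effective and satisfy \eqref{nonspecial}, and $x+\sum Z_i^0$ is reduced. Then a neighbourhood of $(E,\phi)$ in $\N$ lies in $\Lambda_\nu\cup\Lambda_{\nu-(1,0,\dots,0,-1)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a family of nilpotent Higgs bundles over a discrete valuation ring with special fibre $(E,\phi)$. The kernels of the powers of the Higgs field are reflexive sheaves on a regular surface, so they are locally free. They restrict to subsheaves of the $E_i$ of full rank. Let $D_i\geq0$ be the divisor of the determinant of this inclusion, with $D_0=D_n=0$. The $i$th divisor of the generic fibre then specialises to
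$$Z_i-2D_i+D_{i-1}+D_{i+1}\geq0.$$
Write $\omega_i$ and $\alpha_i$ for the fundamental weights and simple roots of $\SL_n$. At each $y\in C$, the inequality says that $\sum Z_i(y)\omega_i-\sum D_i(y)\alpha_i$ is dominant. No dominant weight lies strictly below $0$ or $\omega_i$. The only one strictly below $\omega_1+\omega_{n-1}=\sum\alpha_i$ is $0$. Thus all $D_i$ vanish in case (1), while in case (2) they all vanish or all equal $x$. The generic fibre satisfies \eqref{nonspecial} by semicontinuity. This proves both statements on the level of points.

The flag is determined by $\phi$ in any family in $\Lambda_\nu$, so $\Lambda_\nu\to\N$ is a monomorphism. In case (1) we have just checked that it is proper over a neighbourhood of $(E,\phi)$. It is therefore an isomorphism there.
\end{proof}

\subsection{Isolated Higgs fields}

Put $c=2n+16$. Choose integers $b_{n-1},\dots,b_1$ in turn, depending only on $n$, so that the inequalities $b_i\leq k_i\leq b_i+2n$ imply
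\begin{equation}\label{hierarchy}
k_i\geq c+2+\sum_{j>i}k_j\qquad(1\leq i\leq n-1).
\end{equation}
With $\deg Q_{i-1}$ fixed, lowering $d_i$ by one raises $k_i$ by $n-i+1$. So we can choose a type $\mu$ of total degree $d$ with $b_i+n\leq k_i\leq b_i+2n$ for all $i$. Let
$$\mu'=\mu+(1,0,\dots,0,-1).$$
Passing from $\mu$ to $\mu'$ lowers each $k_i$ by at most $n$, so both types satisfy \eqref{hierarchy}.

In what follows, \emph{bounded} means bounded in terms of $n$ alone, and $g$ is large in terms of $n$. The $k_i$ are bounded. So by \eqref{degrees}, both types satisfy the hypotheses of Lemma \ref{tower}, and
\begin{equation}\label{mbounds}
d_1<\dots<d_n,\qquad m_i\leq2g-2,\qquad m_{n-1}=g-1-k_{n-1}.
\end{equation}
Let $\U$ be the interior of $\Lambda_\mu\cup\Lambda_{\mu'}$ in $\N$. By Lemma \ref{neighbours}, it contains all points of either stack where $\sum Z_i$ is reduced.

\begin{prop}\label{finite}
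There is a closed subset $\B\subset\U$ of codimension at least $c$ such that every $(E,\phi)\in\U\setminus\B$ is isolated and has $E$ stable.
\end{prop}

\begin{proof}
Let $\nu\in\{\mu,\mu'\}$.

\emph{Step 1. Outside a closed subset of $\Lambda_\nu$ of codimension at least $c$, we have $h^1(L_i^{-1}Q_i)=0$ for all $i\leq n-2$.}

Note that $h^1(L_{n-1}^{-1}Q_{n-1})=h^0(\O(Z_{n-1}))=1$. We use descending induction, so suppose the vanishing holds for $i<j\leq n-2$. A tangent vector to a fibre of $\Lambda^i\to\Bun_{n-i}$ moves the flag and the Higgs field. The deformations of the flag form a space of dimension at most $\sum_{j>i}h^0(L_j^{-1}Q_j)$. Those of the Higgs field with the flag fixed form a space of dimension at most $\sum_{j>i}h^0(Q_j^*L_jK)=1$. So these fibres have dimension at most
\begin{equation}\label{fibrebound}
2+\sum_{j>i}k_j.
\end{equation}

Now fix $L_i$ and put $r=n-i\geq2$. If a rank $r$ bundle $Q$ has $h^1(L_i^{-1}Q)\neq0$, then it is an extension of $L_iK(-D)$ by a bundle $P$ of rank $r-1$, for some $D\geq0$. For $\deg Q=\deg Q_i$ and given $\deg D$, the stack of such extensions has dimension
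$$\deg D+(r-1)^2(g-1)-\chi\big(L_i^{-1}K^{-1}(D)\otimes P\big)=r^2(g-1)-k_i-(r-1)\deg D.$$
These bundles therefore have codimension at least $k_i$ in $\Bun_r$. Since $\dim\Lambda^i=\dim\Bun_r$, \eqref{hierarchy} and \eqref{fibrebound} show that their preimage has codimension at least $c$. The map $\Lambda_\nu\to\Lambda^i\times\Pic^{d_i}$ is smooth, so this completes the induction.

Write $\Lambda_\nu^\circ$ for the open set just obtained. On it, the fibres over $\Bun_n$ have bounded dimension by \eqref{fibrebound}. Moreover, the only Higgs fields mapping each $E_i$ into $E_{i-1}K$ are the multiples of $\phi$.

\emph{Step 2. Let $A$ be an abelian subvariety of the Jacobian of $C$, and let $1\leq i\leq n-1$. Let $\Sigma_{i,A}\subset\Lambda_\nu^\circ$ be the locus where some non-zero $s\in H^0(L_i^{-1}Q_i)$ has $s\cup\xi_i\in T_0A\subset H^1(\O)$. Then $\Sigma_{i,A}$ has codimension at least $g-\dim A-2k_i-2$.}

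A non-zero $s$ defines a generically surjective map $Q_i^*L_i\to\O$. So the cup product with $s$ maps $H^1(Q_i^*L_i)$ onto $H^1(\O)$. We have $h^0(L_i^{-1}Q_i)\leq k_i+1$. By Lemma \ref{tower} and its proof, $\xi_i$ varies freely in a subspace of codimension at most $k_i+1$ while $L_i$ and $(Q_i,\phi)$ stay fixed. Each $s$ therefore imposes at least $g-\dim A-k_i-1$ linear conditions. Letting $s$ vary proves the claim.

\emph{Step 3. The non-isolated points of $\U$ have codimension at least $c$.}

They form a closed conic subset. Suppose it has a component $Z$ of codimension less than $c$. Then an open dense part of $Z$ lies in $\Lambda_\nu^\circ$ for some $\nu\in\{\mu,\mu'\}$. By Step 1, the closure $S$ of the image of $Z$ in $\Bun_n$ has bounded codimension. Since $Z$ is conic and isotropic, it lies in the conormal variety of $S$. (For wobbly divisors in rank two, this observation is \cite[Lemma~2.6]{Wil}.)

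Let $z=(E,\phi)$ be a very general point of $Z$. Let $F$ be an irreducible component through $z$ of the cone of nilpotent Higgs fields on $E$, with $\dim F\geq2$. Then $F\cap\U\subset Z$, so $F$ lies in the conormal space of $S$ at $E$. This is a vector space of bounded dimension, in which the nilpotent Higgs fields are cut out by polynomials of degree at most $n$. By B\'ezout's theorem, $F$ has bounded degree.

By the last sentence of Step 1, the flag is not constant on $F$. Take the least $i$ for which $E_i$ varies. Then $Q_{i-1}$ is fixed and its sub-bundle $L_i$ moves. As $z$ is general, we can cut $\P F$ by a linear subspace to obtain a curve, smooth at $z$, along which the derivative $s\in H^0(L_i^{-1}Q_i)$ of this sub-bundle is non-zero at $z$. The component of this curve through $z$ has bounded degree, and hence bounded geometric genus. So the isomorphism class of $L_i$ moves along it within a translate of an abelian subvariety $A$ of bounded dimension. The derivative of this class at $z$ is $\pm s\cup\xi_i$, which shows that $z\in\Sigma_{i,A}$.

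The Jacobian has only countably many abelian subvarieties, so $Z$ lies in the closure of a single $\Sigma_{i,A}$ with $\dim A$ bounded. For large $g$ this contradicts Step 2.

Finally, the fibres over $\Bun_n$ are one-dimensional at isolated points. So the isolated points with $E$ not stable have codimension at least $g-2\geq c$.
\end{proof}

In particular, for $\nu\in\{\mu,\mu'\}$ the closure $\overline\Lambda_\nu\subset T^*X$ of the stable part of $\Lambda_\nu$ is the conormal variety of an irreducible component $\W_\nu$ of $\W$.

\subsection{A Hecke line of isolated Higgs fields}

We now apply Hecke transformations to Higgs bundles, as in \cite{HH}.

\begin{prop}\label{line}
There is a Hecke line $\ell$ which lifts to a map $\tilde\ell:\P^1\to\overline\Lambda_\mu$ with image in $\U\setminus\B$.
\end{prop}

\begin{proof}
Take a general point $(E,\phi)\in\Lambda_\mu$. Its divisors $Z_i$ are general by Lemma \ref{tower}, so $x+\sum Z_i$ is reduced. Also $h^0(\O(Z_{n-1}+2x))=1$, since $h^0(\O(2x))=1$ and $m_{n-1}+2\leq g$.

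The bundle $E^+=E+L_1(x)\subset E(x)$ is preserved by $\phi$. On the fibre $E^+_x$, the image of $\phi$ is the image of $(E_{n-1})_x$. It has codimension two and does not contain the line $L_1(x)_x$. The hyperplanes containing it form a pencil $H_t$, and each $E_t$ is preserved by $\phi$. One of the $E_t$ is $E$.

Exactly one member $H_\infty$ of the pencil contains $L_1(x)_x$. For $t\neq\infty$, the Higgs bundle $(E_t,\phi)$ has the same $L_i$ and $Z_i$ as $(E,\phi)$, so it lies in $\Lambda_\mu\cap\U$. For $t=\infty$, the line bundles are $L_1(x),L_2,\dots,L_{n-1},L_n(-x)$. So $(E_\infty,\phi)$ lies in $\Lambda_{\mu'}$, and in $\U$ by Lemma \ref{neighbours}(2).

One recovers $(E,\phi)$ from any $(E_t,\phi)$ by an upper and a lower elementary modification at $x$, which together depend on $2n-2$ parameters. Since $\B$ has codimension at least $c>2n-2$, the curve attached to a general $(E,\phi)$ avoids $\B$. In particular all $E_t$ are stable.
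\end{proof}

\section{Local monodromy at isolated Higgs fields}\label{local}

Fix an irreducible $\sigma$ and let $V$ be the monodromy representation of $\LL_\sigma$. In this section we describe the action on $V$ of small loops around $\W_\mu$ and $\W_{\mu'}$. The only property of $\Aut_\sigma$ we use is that it is an intermediate extension with the characteristic cycle given in Theorem \ref{glc}.

\subsection{Orthogonality of vanishing cycles}

Let $p\in X$ and let $\phi\in T_p^*X$ be an isolated point of $\N$. Let $U$ be a small ball around $p$. A \emph{branch} is an irreducible component of the germ of $\W$ at $p$, and a \emph{$\phi$-branch} is one whose conormal variety contains $\phi$. A \emph{meridian} of a branch is an element of $\pi_1(U\setminus\W)$ conjugate to a small loop around a general point of that branch. Meridians generate $\pi_1(U\setminus\W)$. We define meridians of components of $\W$ in $\pi_1(X\setminus\W)$ in the same way.

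Write $\D$ and $\E$ for the sheaves of differential and microdifferential operators. We need the following result of Kashiwara and Kawai.

\begin{theorem}[{\cite[Thm.~5.1.1]{KK}}]\label{kk}
Consider a regular holonomic $\E$-module defined near $\phi\in T_p^*X\setminus0$, whose support meets $T_p^*X$ only in $\C^*\phi$ near $\phi$. Its stalk $\M'$ at $\phi$ is a finitely generated $\D_p$-module. The microlocalisation of $\M'$ is the given module at $\phi$, and it vanishes at all non-zero points of $T_p^*X\setminus\C^*\phi$.
\end{theorem}

Apply this to the microlocalisation of the regular holonomic $\D$-module $\M$ corresponding to $\Aut_\sigma$. After shrinking $U$, we get a map of holonomic $\D$-modules $\M\to\M'$ which is microlocally an isomorphism at $\phi$. The module $\M'$ is a connection away from the $\phi$-branches. Since $\E$ is flat over $\D$, the characteristic varieties of the kernel and cokernel do not contain $\phi$. So the kernel and cokernel are connections at the general point of each $\phi$-branch. Taking horizontal sections gives a map of representations of $\pi_1(U\setminus\W)$,
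\begin{equation}\label{micromap}
V\to V'.
\end{equation}
Meridians of $\phi$-branches act trivially on its kernel and cokernel, and meridians of all other branches act trivially on $V'$.

\begin{lemma}\label{orthogonal}
Let $T$ be a meridian of a $\phi$-branch, and let $T'$ be a meridian of a branch which is not a $\phi$-branch. Then on $V$,
$$(T-1)(T'-1)=0=(T'-1)(T-1).$$
\end{lemma}

\begin{proof}
The image of $T'-1$ lies in the kernel of \eqref{micromap}, which $T$ fixes. This gives the first equation. The second follows from the first for the Verdier dual, which has the same characteristic variety.
\end{proof}

\subsection{Monodromy around $\W_\mu$ and $\W_{\mu'}$}

For the rest of this section, let $\nu\in\{\mu,\mu'\}$.

\begin{lemma}\label{quadratic}
A meridian $T$ of $\W_\nu$ satisfies
\begin{equation}\label{drop}
\rk(T-1)=M_\nu:=\prod_{i=1}^{n-1}\binom ni^{m_i},
\end{equation}
and either $(T-1)^2=0$ or $T^2=1$.
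\end{lemma}

\begin{proof}
For an intermediate extension, the space of vanishing cycles at a general point of $\W_\nu$ is $\Phi=\im(T-1)$. By Theorem \ref{glc}, its dimension is the multiplicity of $\overline\Lambda_\nu$ in the nilpotent cone. The graded Higgs bundle $\bigoplus L_i$ is stable by \eqref{mbounds}, so this multiplicity is $M_\nu$ by Hausel and Hitchin \cite[Cor.~1.4]{HH}.

On the smooth locus of $\N$, the complex $\mu hom(\Aut_{\sigma^*},\Aut_\sigma)$ is a shifted local system \cite[\S\S6.6, 7.2, 10.3]{KS}. At a general point of $\Lambda_\nu$ its stalk is $\Phi\otimes\Phi$, and its monodromy around the $\C^*$-orbit is $(T\otimes T)^{\pm1}$. This orbit lies in a general fibre of the map in Lemma \ref{tower}(3). That fibre consists of smooth points of $\N$ by Lemma \ref{neighbours}, and it remains simply connected when $\B$ is removed. Hence $T\otimes T=1$ on $\Phi\otimes\Phi$, so $T=\pm1$ on $\Phi$.
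\end{proof}

When $T^2=1$, we need to know how different meridians interact. Let $\mathsf T$ be the tree with a central vertex and three arms having $2$, $2$ and $3$ further vertices. It contains the Dynkin diagram $E_6$. Its Cartan matrix is non-degenerate and indefinite.

\begin{lemma}\label{tree}
Suppose the meridians of $\W_\nu$ act as involutions. Then there are meridians $T_i$ of $\W_\nu$, indexed by the vertices of $\mathsf T$, whose projectors $e_i=(1-T_i)/2$ satisfy
\begin{equation}\label{TL}
e_ie_je_i=\tfrac14e_i\ \text{ if $i,j$ are adjacent},\qquad e_ie_j=0\ \text{ if $i\neq j$ are not adjacent}.
\end{equation}
\end{lemma}

\begin{proof}
We first find a sufficiently degenerate point of $\W_\nu$. Work on the part of $\Lambda_\nu$ where $\sum Z_i$ is reduced, which is a smooth Lagrangian in any smooth chart of $\Bun_n$. Let $\kappa$ be the dimension of the intersection of its tangent space with the cotangent fibre. The locus $\kappa\geq5$ is locally the preimage of a Schubert variety of codimension $15$ in a Lagrangian Grassmannian. So it has codimension at most $15$ if it is non-empty.

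It contains the points with $E=\bigoplus L_i$ and $\phi=\sum\phi_i$. Indeed, there the map $\eta\mapsto[\eta,\phi]$ embeds $H^0(L_{n-1}^{-1}L_n)$ in the space of vertical tangent vectors, and $h^0(L_{n-1}^{-1}L_n)=k_{n-1}+1\geq5$. Since $c>15$, there is a point $(p,\phi)\notin\B$ with $\kappa\geq5$ at which $\N$ is smooth and equal to $\Lambda_\nu$.

The projectivisation of $\N$ is a smooth Legendrian germ at this point. It has a generating family $t=F(y,u)$, where $(y,t)$ are coordinates at $p$ and $u\in\C^{\kappa-1}$, such that $f=F(0,\cdot)$ has zero $2$-jet \cite[\S20]{AGV1}. The critical point of $f$ is isolated because $\phi$ is isolated. The discriminant of the family is the unique $\phi$-branch.

Since $\kappa-1\geq4$, a small perturbation makes the cubic part of $f$ restrict to an irreducible nodal cubic on some $3$-dimensional subspace. Add a small quadratic form with this subspace as its kernel, and small general quartic terms. The result is the hyperbolic singularity $T_{3,3,4}$, whose Dynkin diagram contains $\mathsf T$ as a full subgraph \cite{Gab}. Now add squares of new variables to $F$, so that vanishing cycles have self-intersection $-2$. By adjacency \cite[\S3]{AGV2}, $f$ has vanishing cycles $\delta_i$, indexed by $\mathsf T$, with $\langle\delta_i,\delta_j\rangle=1$ for adjacent vertices and $0$ for other distinct vertices.

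Let $H$ be the representation of $\pi_1(U\setminus\W)$ on the middle homology of the Milnor fibres $F(y,\cdot)=t$. For general $y$, the function $F(y,\cdot)$ is a Morsification of $f$. So the Picard--Lefschetz reflection in each $\delta_i$ is the action of some meridian $T_i$ of the $\phi$-branch. The relations \eqref{TL} hold on $H$ by the Picard--Lefschetz formula.

It remains to transfer them to $V$. Let $\mathcal H$ be the $\D$-module of the intermediate extension of $H$. It is a subquotient of the Gauss--Manin system of the family, so away from the zero section its characteristic variety is our germ of $\N$. At a general point of the $\phi$-branch, $\M$ and $\mathcal H^{\oplus M_\nu}$ are both the sum of a connection and $M_\nu$ copies of the rank one module with monodromy $-1$. Regular holonomic $\E$-modules supported on a smooth Lagrangian are locally constant along it, as one sees by a contact transformation to the conormal bundle of a smooth hypersurface \cite{KK}. So $\M$ and $\mathcal H^{\oplus M_\nu}$ are microlocally isomorphic at $\phi$.

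Applying \eqref{micromap} to both modules gives equivariant maps
$$V\longrightarrow V'\longleftarrow H^{\oplus M_\nu}.$$
Each $T_i$ acts trivially on their kernels and cokernels. So both maps are isomorphisms on the generalised $(-1)$-eigenspace of each $T_i$, and they commute with the spectral projectors onto these spaces. The relations \eqref{TL} only involve the maps $e_i:\im e_j\to\im e_i$, so they pass from $H$ to $V$.
\end{proof}

\begin{prop}\label{noswap}
The meridians of $\W_\nu$ have the following properties.
\begin{enumerate}
\item They generate an infinite subgroup of $\PGL(V)$.
\item If $\pi_1(X\setminus\W)$ permutes the summands of a decomposition $V=\bigoplus_aV_a$, then they preserve each $V_a$.
\end{enumerate}
\end{prop}

\begin{proof}
A non-trivial unipotent element generates a group with connected one-dimensional Zariski closure, so both claims hold when $(T-1)^2=0$. By Lemma \ref{quadratic}, we may assume $T^2=1$ and take $T_i$ as in Lemma \ref{tree}.

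The relations \eqref{TL} imply the Coxeter relations for $\mathsf T$. Choose a subtree, a root vertex $o$ and a vector $v_o\in\im e_o$. Moving away from the root, define $v_j=-2e_jv_i$ along each edge from $i$ to $j$. Then $T_jv_j=-v_j$. For $i\neq j$, we have $T_iv_j=v_j+v_i$ if $i,j$ are adjacent, and $T_iv_j=v_j$ otherwise. So for any subtree, $\sum\im e_i$ is a sum of quotients of the reflection representation of its Coxeter group. This group acts trivially on $V/\sum\im e_i$.

For $\mathsf T$ itself, the reflection representation is irreducible with infinite image. The $T_i$ have determinant $\pm1$, so (1) follows.

For (2), consider the subtree $E_6$ and its Weyl group $W$. As a representation of $W$, the space $V$ is a sum of copies of the trivial representation and the $6$-dimensional reflection representation $R$. Suppose some $V_a$ has stabiliser $W_a\neq W$, and let $\rho\subset V_a$ be an irreducible representation of $W_a$. The induced representation embeds in $V$, so Frobenius reciprocity gives
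$$\operatorname{Ind}_{W_a}^W\rho\simeq\mathbf 1^{\oplus\alpha}\oplus R^{\oplus\beta},\qquad\alpha\leq1,\qquad\beta\dim\rho\leq6.$$
Such a representation is not invariant under twisting by the sign character, so $W_a$ is not the rotation subgroup. The rotation subgroup is the simple group of order $25920$, whose proper subgroups have index at least $27$ \cite{Atlas}. Hence
$$27\dim\rho\leq[W:W_a]\dim\rho=\alpha+6\beta\leq37,$$
which forces $\dim\rho=1$ and $\beta\geq5$. Then $W_a$ acts by a character on a hyperplane in the orthogonal representation $R$, so $|W_a|\leq4$. This contradicts $[W:W_a]\leq37$. Thus $W$ preserves each $V_a$. All meridians of $\W_\nu$ are conjugate, so (2) follows.
\end{proof}

\section{Global monodromy}\label{global}

We now combine the Hecke line of Section \ref{cone} with the local results of Section \ref{local} to prove the main theorems. Throughout, $\sigma$ has no self-twist. Write $\tilde\ell(t)=(p_t,\phi_t)$ for the curve in Proposition \ref{line}. Each $\phi_t$ is isolated. Since $\tilde\ell(t)\in\U\cap\overline\Lambda_\mu$, every $\phi_t$-branch at $p_t$ belongs to $\W_\mu$ or $\W_{\mu'}$, and at least one belongs to $\W_\mu$.

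\subsection{Primitivity}

\begin{proof}[Proof of Theorem \ref{primitive}]
Suppose the summands of $V=V_1\oplus\dots\oplus V_r$ are permuted by $\pi_1(X\setminus\W)$. The action is transitive, so it defines a connected \'etale cover of $X\setminus\W$. Let $Y\to X$ be the normalisation of $X$ in this cover. The points of $Y$ over $p$ are the orbits of the local fundamental group at $p$ on the set of summands. The map is \'etale at a point exactly when the orbit has one element.

A meridian of $\W_\mu$ preserves each summand by Proposition \ref{noswap}, and acts non-trivially on at least one. This summand determines a prime divisor $\widetilde\W\subset Y$ over $\W_\mu$. At a general point of $\widetilde\W$, the local monodromy acts non-trivially on the summand labelled by that point. Let $\widetilde\Lambda$ be the irreducible component of $Y\times_X\overline\Lambda_\mu$ which dominates $\widetilde\W$. It is finite and surjective over $\overline\Lambda_\mu$.

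Let $(y,\phi_t)$ be a point of $\widetilde\Lambda$ over $\tilde\ell(t)$. It is a limit of general points of $\widetilde\Lambda$. So there are a summand $V_a$ in the orbit $y$ and a meridian $T$ of a $\phi_t$-branch such that
$$0\neq(T-1)V_a\subset V_a.$$
Meridians of $\phi_t$-branches preserve $V_a$ by Proposition \ref{noswap}. Meridians of the other branches fix the non-zero subspace $(T-1)V_a$ by Lemma \ref{orthogonal}, so they also preserve $V_a$. Hence $Y\to X$ is \'etale at $y$.

It follows that $\widetilde\Lambda\times_{\overline\Lambda_\mu}\P^1$ is a closed subset of $Y\times_X\P^1$ which surjects onto $\P^1$ and lies in the \'etale locus. It therefore contains a connected component of $Y\times_X\P^1$ that is finite \'etale over $\P^1$. This component is a lift of $\ell$, so $Y\to X$ is \'etale by Lemma \ref{lefschetz}.

Since $\pi_1(X)$ is abelian, $Y\to X$ is an abelian Galois cover, and $V$ is induced from it. If $r>1$, any non-trivial character $\chi$ of its Galois group satisfies $V\simeq V\otimes\chi$. By \eqref{twists} this is a self-twist of $\sigma$, so $r=1$.
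\end{proof}

\subsection{Identifying the group}

Put $M=\max\{M_\mu,M_{\mu'}\}$.

\begin{lemma}\label{numerics}
For fixed $n$, the ratio $N/M^2$ tends to infinity with $g$.
\end{lemma}

\begin{proof}
Let $A_n=n^{-1}\prod_{i=1}^{n-1}\binom ni^2$ and $B_n=\prod_{i=2}^ni^{i-1/2}$. Then $N=B_n^{2g-2}$, while $M\leq A_n^{g-1}$ by \eqref{mbounds} and \eqref{drop}. So it is enough to show $A_n<B_n$. We have $A_2=2<B_2$. For $n\geq3$,
$$(n!)^2=\prod_{j=1}^nj(n+1-j)\geq(4/3)^{n-2}n^n\geq(n-1)n^{n-1/2}.$$
Therefore $A_n/A_{n-1}=(n-1)n^{2n-1}/(n!)^2\leq n^{n-1/2}=B_n/B_{n-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Write $\Gamma=\Gamma_\sigma$ and $G=G_\sigma$, and let $\g$ be the Lie algebra of $G$. The group $\Gamma$ is reductive. By Theorem \ref{primitive} and Clifford's theorem, each of its normal subgroups acts isotypically on $V$. In particular the identity component of $\Gamma$ lies in $\C^*\cdot G$.

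\emph{Step 1. A simple factor of $\g$ is classical and acts through its standard representation.}

Let $T$ be a meridian of $\W_\mu$. If $T$ centralised $G$, so would all its conjugates. The centraliser of $G$ in $\Gamma$ is finite modulo scalars, so this would contradict Proposition \ref{noswap}(1). Hence $T\zeta T^{-1}-\zeta\neq0$ for some $\zeta\in\g$, and this element of $\g$ has rank at most $2M$ on $V$. The elements of rank at most $2M$ form a closed $G$-invariant cone in $\g$. By Borel's fixed point theorem, this cone contains a highest root vector $e$ of a simple factor $\g_1$.

Since $V$ is isotypic for $G$, we can write $V=V_1\otimes V_2$, where $V_1$ is a non-trivial irreducible $\g_1$-module and $\g_1$ acts trivially on $V_2$. Then $\dim V_2\leq\rk e\leq2M$. The conjugates of $e$ span $\g_1$ and $V=\g_1V$, so $N\leq2M\dim\g_1$. By Lemma \ref{numerics}, $\g_1$ is therefore classical of large rank $l$.

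Each root vector of $\g_1$ is a sum of at most two conjugates of $e$, and $V$ is the sum of the images of the $2l$ Chevalley generators. Hence $N\leq8lM$. For large $l$, any non-trivial irreducible module other than the standard one or its dual has dimension at least $l^2/2$. If $V_1$ were such a module, we would get $N\geq l^2/2\geq N^2/(128M^2)$, contradicting Lemma \ref{numerics}. So $\g_1$ is $\mathfrak{sl}(V_1)$, $\mathfrak{so}(V_1)$ or $\mathfrak{sp}(V_1)$.

\emph{Step 2. The space $V_2$ is one-dimensional.}

We have $\dim V_1\geq N/(2M)>2M\geq\dim V_2$. The other simple factors of $\g$ act faithfully on $V_2$, so none is isomorphic to $\g_1$. Thus $\Gamma$ normalises $\g_1$, and every element of $\Gamma$ has the form $\gamma_1\otimes\gamma_2$. We claim that $\gamma_2$ is a scalar for every meridian of $\W$.

If $\gamma_2$ is not a scalar, then $\gamma_1\otimes\gamma_2$ has a commutator of rank at least $\dim V_1>2M$ with some element of $1\otimes\End V_2$. By \eqref{drop}, this proves the claim for $\W_\mu$ and $\W_{\mu'}$. Any other component of $\W$ passes through some $p_t$ by Lemma \ref{meets}, and its branches there are not $\phi_t$-branches. Choose a meridian $T'$ of one of them, and a meridian $T=\gamma_1\otimes1$ of a $\phi_t$-branch of $\W_\mu$. By Lemma \ref{orthogonal},
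\begin{equation}\label{pair}
(T'-1)(T-1)=0=(T-1)(T'-1).
\end{equation}
So $T'$ is the identity on the non-zero space $\im(\gamma_1-1)\otimes V_2$, and its second factor is a scalar.

The subrepresentation $1\otimes\End V_2\subset\End V$ therefore factors through the abelian group $\pi_1(X)$. It is semisimple, so it is a sum of characters. Each of these satisfies $V\simeq V\otimes\chi$, and so is trivial by \eqref{twists}. Schur's lemma gives $\dim V_2=1$. Hence $G$ is $\SL_N$, $\SO_N$ or $\Sp_N$.

\emph{Step 3. The last two cases occur exactly when $\sigma$ is self-dual up to twist.}

If $\sigma$ is self-dual up to twist, then by \eqref{twists} $G$ preserves a non-degenerate bilinear form, so $G\neq\SL_N$. Conversely, suppose $G$ is $\SO_N$ or $\Sp_N$. Then $\Gamma$ multiplies the defining form $\langle\,,\rangle$ by a character $\chi$. A meridian $T$ of $\W_\mu$ or $\W_{\mu'}$ fixes a subspace of dimension more than $N/2$. This subspace cannot be isotropic, so $\chi(T)=1$ and $\ker(T-1)=\im(T-1)^\perp$.

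For any other component of $\W$, take $T$ and $T'$ as in \eqref{pair}. Choose $u\in\im(T-1)$ and $w\in V$ with $\langle u,w\rangle\neq0$. Then $T'u=u$ and $(T'-1)w\in\ker(T-1)$, so
$$\langle T'u,T'w\rangle=\langle u,w\rangle+\langle u,(T'-1)w\rangle=\langle u,w\rangle.$$
Thus $\chi(T')=1$. So $\chi$ is a character of $\pi_1(X)$, and \eqref{twists} shows that $\sigma$ is self-dual up to twist.
\end{proof}

\begin{thebibliography}{AGV88}

\bibitem[AB83]{AB} M.~F. Atiyah and R.~Bott. The Yang--Mills equations over Riemann surfaces. \emph{Philos. Trans. Roy. Soc. London Ser. A}, 308, 1983.

\bibitem[AGV85]{AGV1} V.~I. Arnold, S.~M. Gusein-Zade and A.~N. Varchenko. \emph{Singularities of Differentiable Maps, Volume I}. Birkh\"auser, 1985.

\bibitem[AGV88]{AGV2} V.~I. Arnold, S.~M. Gusein-Zade and A.~N. Varchenko. \emph{Singularities of Differentiable Maps, Volume II}. Birkh\"auser, 1988.

\bibitem[BD]{BD} A.~Beilinson and V.~Drinfeld. Quantization of Hitchin's integrable system and Hecke eigensheaves. Preprint.

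\bibitem[CC+85]{Atlas} J.~H. Conway, R.~T. Curtis, S.~P. Norton, R.~A. Parker and R.~A. Wilson. \emph{Atlas of Finite Groups}. Oxford University Press, 1985.

\bibitem[Del80]{Del} P.~Deligne. La conjecture de Weil II. \emph{Publ. Math. IH\'ES}, 52, 1980.

\bibitem[DN89]{DN} J.-M. Drezet and M.~S. Narasimhan. Groupe de Picard des vari\'et\'es de modules de fibr\'es semi-stables sur les courbes alg\'ebriques. \emph{Invent. Math.}, 97, 1989.

\bibitem[DP19]{DP} R.~Donagi and T.~Pantev. Parabolic Hecke eigensheaves. arXiv:1910.02357.

\bibitem[DPS24]{DPS} R.~Donagi, T.~Pantev and C.~Simpson. Twistor Hecke eigensheaves in genus 2. arXiv:2403.17045.

\bibitem[Dri83]{Dr} V.~Drinfeld. Two-dimensional $\ell$-adic representations of the fundamental group of a curve over a finite field and automorphic forms on $\GL(2)$. \emph{Amer. J. Math.}, 105, 1983.

\bibitem[FGV02]{FGV} E.~Frenkel, D.~Gaitsgory and K.~Vilonen. On the geometric Langlands conjecture. \emph{J. Amer. Math. Soc.}, 15, 2002.

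\bibitem[FK26]{FK} J.~F{\ae}rgeman and M.~Kj{\ae}rsgaard. Local constancy of the Betti automorphic category over the moduli of curves. arXiv:2610.12384.

\bibitem[Gab74]{Gab} A.~M. Gabrielov. Dynkin diagrams of unimodal singularities. \emph{Funct. Anal. Appl.}, 8, 1974.

\bibitem[Gai04]{Gai} D.~Gaitsgory. On a vanishing conjecture appearing in the geometric Langlands correspondence. \emph{Ann. of Math.}, 160, 2004.

\bibitem[GR24a]{GR1} D.~Gaitsgory and S.~Raskin. Proof of the geometric Langlands conjecture I: construction of the functor. arXiv:2405.03599.

\bibitem[GR24b]{GR5} D.~Gaitsgory and S.~Raskin. Proof of the geometric Langlands conjecture V: the multiplicity one theorem. arXiv:2409.09856.

\bibitem[GS03]{GS} R.~Guralnick and J.~Saxl. Generation of finite almost simple groups by conjugates. \emph{J. Algebra}, 268, 2003.

\bibitem[HH22]{HH} T.~Hausel and N.~Hitchin. Very stable Higgs bundles, equivariant multiplicity and mirror symmetry. \emph{Invent. Math.}, 228, 2022.

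\bibitem[KK81]{KK} M.~Kashiwara and T.~Kawai. On holonomic systems of microdifferential equations III: systems with regular singularities. \emph{Publ. RIMS}, 17, 1981.

\bibitem[Kol15]{Kol} J.~Koll\'ar. The Lefschetz property for families of curves. \emph{Contemp. Math.}, 654, 2015.

\bibitem[KS90]{KS} M.~Kashiwara and P.~Schapira. \emph{Sheaves on Manifolds}. Springer, 1990.

\bibitem[Lau88]{Lau} G.~Laumon. Un analogue global du c\^one nilpotent. \emph{Duke Math. J.}, 57, 1988.

\bibitem[NR78]{NR} M.~S. Narasimhan and S.~Ramanan. Geometry of Hecke cycles I. In \emph{C.~P. Ramanujam: A Tribute}. Springer, 1978.

\bibitem[PP21]{PP} S.~Pal and C.~Pauly. The wobbly divisors of the moduli space of rank-2 vector bundles. \emph{Adv. Geom.}, 21, 2021.

\bibitem[Saw19]{Saw} W.~Sawin. A geometric approach to the sup-norm problem for automorphic forms: the case of newforms on $GL_2(\mathbb F_q(T))$ with squarefree level. arXiv:1907.08098.

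\bibitem[Wil26]{Wil} B.~Wilson. Multi-monopoles and monodromy around the wobbly divisor. arXiv:2611.08760.

\end{thebibliography}

\end{document}
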